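# A short construction of strictly pseudoconvex domains whose core has interior points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Słodkowski proved that the core of a strictly pseudoconvex domain in $\mathbb C^2$ can have nonempty interior. We give a short, elementary and self-contained proof. The domain is defined by a single series of logarithms of polynomials on the basin of a quadratic automorphism. The proof works in every dimension $d\ge2$ and gives a real-analytic boundary.

## 1. Introduction

We write *psh* for plurisubharmonic. A function $u$ is *strongly psh* near a point if $u-\varepsilon|x|^2$ is psh near that point for some $\varepsilon>0$. The *core* $\mathfrak c(\Omega)$ of a domain $\Omega\subset\mathbb C^d$ is the set of points near which no bounded continuous psh function on $\Omega$ is strongly psh. It is contained in the core originally defined by Harz, Shcherbina and Tomassini [HST] using smooth functions.

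**Known results.** In [HST, Question 9] it was asked whether the core of a strictly pseudoconvex domain can be non-pluripolar, whether it can have interior points, and whether such a domain can contain a Fatou–Bieberbach domain. Gallagher, Harz and Herbort [GHH] answered the last question negatively.

Słodkowski [S] answered the first two positively, by an example in $\mathbb C^2$ with $C^\infty$ boundary. He also modified it so that all bounded continuous psh functions are constant on a fixed open set [S, §4.1]. His is the only proof I know of. It uses:

- Globevnik's Fatou–Bieberbach domain with $C^1$ boundary [G];
- the Kerzman–Rosay theorems on hyperconvexity [KR];
- approximation by algebraic varieties, and their parabolicity;
- a gluing construction in the style of Josefson and Bedford–Taylor;
- Richberg's smoothing theorem [R].

**What is new.** We prove the following without any of these five ingredients.

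> **Theorem 1.** For every $d\ge2$ there are a strictly pseudoconvex domain $\Omega\subsetneq\mathbb C^d$ with smooth real-analytic boundary and a nonempty open set $G\subset\Omega$ such that every continuous psh function on $\Omega$ that is bounded above is constant on $G$. In particular $G\subset\mathfrak c(\Omega)$, so the core has nonempty interior and is not pluripolar.

This contains Słodkowski's theorem and its refinement. The real-analytic boundary and the examples for $d>2$ are not in [S]. The proof, in §§2–3, needs only textbook facts such as Sard's theorem, Liouville's theorem and the maximum principle.

**The idea.** From [S], which builds on an example of Brunella, we take the plan of letting hypersurfaces accumulate on a bounded, relatively closed subset $Z$ of a Fatou–Bieberbach domain $U$. In [S] these hypersurfaces are parabolic subvarieties of $U$. Their defining functions need not be bounded on $Z$, and most of the work goes into repairing this.

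We use instead the images of hyperplanes under automorphisms of the ambient space $\mathbb C^d\supset U$. Their defining functions are entire, hence automatically bounded on $Z$. Their traces on $U$ need not be parabolic, but they contain larger and larger discs, and this is enough.

Defining functions of the form $|x|^2+\log|h|$ appear in [HST, Example 2]. The principle that large discs obstruct bounded strictly psh functions goes back to Sibony [Si].

The paper [S] also contains a general criterion for enclosing prescribed hypersurfaces. We do not need it, but the appendix gives a short proof for completeness.

**Notation.** We write $x=(x_1,\dots,x_d)=(z,w)\in\mathbb C^{d-1}\times\mathbb C$ and $\tau\cdot z=\sum_i\tau_iz_i$. Norms are Euclidean, and $B_r=\{|x|<r\}$.

## 2. Squeezing balls into a Fatou–Bieberbach domain

> **Lemma 2.** There are a domain $U\subset\mathbb C^d$ containing $0$, a biholomorphism $\Psi:U\to\mathbb C^d$, and polynomial automorphisms $T_1,T_2,\dots$ of $\mathbb C^d$ fixing $0$, such that:
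>
> (a) the set $Z=U\cap\{|w|\le|z|\}$ is bounded;
>
> (b) $T_j(B_j)\subset U$ for all $j$;
>
> (c) $T_j\to\mathrm{id}$ and $T_j^{-1}\to\mathrm{id}$ locally uniformly on $U$.

Apart from its last step, the proof is the classical construction of Fatou and Bieberbach (see [RR]).

*Proof.* **The basin.** Put
$$Ax=\tfrac12(x_2,\dots,x_d,x_1),\qquad H(x)=Ax+\tfrac12(x_1^2,\dots,x_{d-1}^2,0).$$
The map $H$ is a polynomial automorphism, since $x_1,\dots,x_d$ can be recovered successively from $H(x)$. We have
$$|Ax|=\frac{|x|}2,\qquad \frac{|z|^2}{2d}\le|H(x)-Ax|\le\frac{|x|^2}2 .$$
Thus $|H(x)|\le\frac23|x|$ on $B_{1/3}$, and
$$U=\{x:H^n(x)\to0\}=\bigcup_kH^{-k}(B_{1/3})$$
is a domain.

If $|z|\ge\max(|w|,4d)$, then $(z',w')=H(z,w)$ satisfies
$$|z'|\ge\frac{|z|^2}{2d}-\frac{|x|}2\ge|z|\ge|w'|.$$
So the region $\{|z|\ge\max(|w|,4d)\}$ is mapped into itself and misses $U$. This proves (a).

**Linearization.** The automorphisms $\Psi_n=A^{-n}\circ H^n$ satisfy
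$$|\Psi_{n+1}-\Psi_n|\le2^n|H^n|^2\le(8/9)^n\quad\text{on }B_{1/3}.$$
Since $\Psi_{n+k}=A^{-k}\circ\Psi_n\circ H^k$, they converge locally uniformly on $U$ to a holomorphic map $\Psi$ with
$$\Psi(0)=0,\qquad\Psi'(0)=I,\qquad\Psi=A^{-k}\circ\Psi\circ H^k\quad(k\ge1).$$
The map $\Psi$ is injective near $0$, and its image contains a ball about $0$. By the last identity it is therefore injective on $U$ and maps $U$ onto $\mathbb C^d$.

It follows that $\Psi_n^{-1}\to\Psi^{-1}$ locally uniformly on $\mathbb C^d$. Indeed, $F_n=\Psi_n\circ\Psi^{-1}$ tends to the identity. If $|F_n-\mathrm{id}|\le\delta\le1$ on $B_{R+1}$ and $y\in B_R$, then $x\mapsto y+x-F_n(x)$ maps the ball $\{|x-y|\le\delta\}$ into itself. It has a fixed point $x$ there by Brouwer's theorem, and $\Psi_n^{-1}(y)=\Psi^{-1}(x)$.

**The maps $T_j$.** For fixed $j$, the maps $\Psi_m^{-1}\circ\Psi_j$ converge uniformly on $\overline B_j$ to $\Psi^{-1}\circ\Psi_j$, which sends $\overline B_j$ to a compact subset of $U$. So we can choose $m_j\ge j$ such that
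$$T_j=\Psi_{m_j}^{-1}\circ\Psi_j$$
satisfies (b). Both $T_j$ and $T_j^{-1}=\Psi_j^{-1}\circ\Psi_{m_j}$ tend to $\Psi^{-1}\circ\Psi=\mathrm{id}$ locally uniformly on $U$. This is (c). ∎

## 3. Proof of Theorem 1

**Step 1: the function.** Let $(\tau_j)$ be a dense sequence in the closed unit ball of $\mathbb C^{d-1}$. Put
$$\ell_j(z,w)=w-\tau_j\cdot z,\qquad h_j=\ell_j\circ T_j^{-1}.$$
Choose $0<\varepsilon_j\le2^{-j}$ so small that $\varepsilon_j\log|h_j|\le2^{-j}$ on $B_j$, and define
$$\boxed{\ \psi(x)=|x|^2+\sum_{j=1}^\infty\varepsilon_j\log|h_j(x)|\ }\qquad(x\in\mathbb C^d).$$
On any ball, all but finitely many of the psh functions $\varepsilon_j\log|h_j|-2^{-j}$ are nonpositive. Hence $\psi$ is psh on $\mathbb C^d$, or identically $-\infty$.

Let $K\subset U\setminus Z$ be compact. On $K$ we have
$$0<|w|-|z|\le|\ell_j|\le|w|+|z|,$$
and $h_j-\ell_j\to0$ uniformly by (c). So for large $j$ the functions $\log|h_j|$ are uniformly bounded on $K$. Thus, near each point of $U\setminus Z$, a tail of the series is a uniformly convergent sum of pluriharmonic functions. Consequently
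$$X=\{x\in U\setminus Z:\psi(x)>-\infty\}$$
is open and nonempty, and $\psi-|x|^2$ is pluriharmonic on $X$. In particular, $\psi$ is real-analytic and strictly psh on $X$.

**Step 2: the domain.** By (a), $\psi$ is bounded above on $Z$. By Sard's theorem, $\psi|_X$ has a regular value $C>\sup_Z\psi$. The open set $\{x\in U:\psi(x)<C\}$ contains $U\setminus X$. Its boundary in $U$ is therefore $\{x\in X:\psi(x)=C\}$, a regular level set of a real-analytic strictly psh function.

Let $D$ be the component of this open set that contains $0$. The function $\psi$ is not constant on $U\cong\mathbb C^d$, so by Liouville's theorem it is not bounded above there. Hence $D\ne U$. Since $\Psi$ maps $U$ onto all of $\mathbb C^d$, the domain
$$\Omega=\Psi(D)\subsetneq\mathbb C^d$$
has boundary $\Psi(U\cap\partial D)$. So $\Omega$ is strictly pseudoconvex with smooth real-analytic boundary.

**Step 3: large discs.** Fix $p=(z,w)\in Z$. As $|w|\le|z|$, we can write $w=\tau\cdot z$ with $|\tau|\le1$. From now on let $j\to\infty$ along a subsequence for which $\tau_j\to\tau$. Put
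$$p_j=(z,\tau_j\cdot z),\qquad\gamma_j(\zeta)=T_j(\zeta p_j)\quad(\zeta\in\mathbb C).$$
Then $p_j\to p$ and $\gamma_j(0)=0$. Also $h_j\circ\gamma_j\equiv0$, so $\psi\circ\gamma_j\equiv-\infty$. Properties (b) and (c) now give, respectively:

1. for every $R$, we have $\gamma_j(\{|\zeta|\le R\})\subset D$ for all large $j$;
2. $\gamma_j(\zeta)\to\zeta p$ uniformly for $\zeta$ in a neighbourhood of $\{0,1\}$.

In particular $p\in\overline D$. Since $p\in U$ and $\psi(p)<C$, it follows that $p\in D$.

**Step 4: the maximum principle.** Let $u$ be continuous, psh and bounded above on $D$. We may assume $u\le0$. Let $\{a,b\}=\{0,1\}$, let $r>0$ be small, and let $R>1$. By property 1, for large $j$ the function $u\circ\gamma_j$ is subharmonic and nonpositive near the annulus $r\le|\zeta-a|\le R$. Comparing it with a multiple of $\log(R/|\zeta-a|)$ gives
$$u(\gamma_j(b))\le\frac{\log R}{\log(R/r)}\,\max_{|\zeta-a|=r}u(\gamma_j(\zeta)).$$
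Let $j\to\infty$, using property 2. Then let $R\to\infty$, and finally $r\to0$. We obtain $u(bp)\le u(ap)$. Exchanging $a$ and $b$ gives $u(p)=u(0)$.

Thus $Z\subset D$, and every such $u$ is constant on $Z$. The set $G=\Psi(U\cap\{|w|<|z|\})$ is open, and it is nonempty because $U$ is a neighbourhood of $0$. It has the required property. ∎

**Remark 3.** Section 3 uses only (a)–(c), and does not need the $T_j$ to be polynomial. So the construction gives a class of examples. It applies to any domain $U\ni0$ satisfying (a) that has a biholomorphism onto $\mathbb C^d$ which is a locally uniform limit of automorphisms fixing $0$.

**Remark 4.** Our domain also has the additional property obtained in [S, Remark 4.5]. The psh function $\alpha=\psi-|x|^2-C$ satisfies $\alpha<-|x|^2$ on $D$. As in [GHH], the function
$$\log(1+|x|^2)-\log(1-\alpha)$$
is then negative and strongly psh on $D$, with zero Lelong numbers. So the variant core $\mathfrak c'(\Omega)$ of [GHH], defined using upper-bounded psh functions with zero Lelong numbers, is empty.

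## Appendix. The criterion for prescribed hypersurfaces

Nothing above depends on this appendix. We reprove [S, Theorem 1.1 and Corollary 1.6]. The gluing idea here is Słodkowski's. We shorten his argument by treating the first $k$ hypersurfaces at once.

An open set is *hyperconvex* if it carries a continuous psh function $\rho<0$ such that $\{\rho\le-\delta\}$ is compact for every $\delta>0$. A variety is *parabolic* if every psh function on it that is bounded above is constant.

We use Richberg's theorem [R]: if $\varphi$ is continuous and strongly psh on an open set $X$, and $\eta>0$ is continuous on $X$, then there is a $C^\infty$ strictly psh function $\psi$ on $X$ with $\varphi\le\psi\le\varphi+\eta$.

> **Theorem 5 (Słodkowski).** Let $Z\subsetneq\mathbb C^d$ be closed. Let $M_j=\{h_j=0\}$, with $h_j\not\equiv0$ entire, be hypersurfaces forming a locally finite family in $\mathbb C^d\setminus Z$, and put $M=\bigcup_jM_j$. Let $\lambda,\mu$ be psh on $\mathbb C^d$ and bounded above on $Z$. Assume that $\lambda$ is continuous with hyperconvex sublevel sets, and that $\mu$ is $C^2$ and strictly psh off $Z$.
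>
> (i) There is a psh function $\psi$ on $\mathbb C^d$ that equals $-\infty$ on $M$, is bounded above on $Z$, and is $C^\infty$ and strictly psh on $X=\mathbb C^d\setminus(Z\cup M)$.
>
> (ii) If the $M_j$ are irreducible and parabolic and $Z\subset\overline M$, then $Z\cup M$ lies in a strictly pseudoconvex domain, and in the core of every such domain.

*Proof.* (i) Exhaust the open set $X$ by compact sets $L_k\subset B_k$. Fix $k\ge1$, and put $\delta=2^{-k}$ and $h=h_1\cdots h_k$. Choose $c$ with $\lambda\le c-1$ on $Z\cup B_k$. Take $\rho$ as above for $W=\{\lambda<c\}$, scaled so that $\rho\le-1$ on $B_k$.

Put $\sigma=\max(\rho,\lambda-c)$ on $W$ and $\sigma=\lambda-c$ elsewhere. Both $\rho$ and $\lambda-c$ tend to $0$ at $\partial W$, so $\sigma$ is continuous and psh on $\mathbb C^d$. The set $V=\{\sigma<-\delta\}$ is bounded and contains $B_k$.

For small $\kappa>0$, the function $s=\kappa\log|h|-2\delta$ satisfies $s<-\delta$ on $\overline V$ and $s>-3\delta$ on $L_k$. Put $v_k=\max(\sigma,s)$ on $V$ and $v_k=\sigma$ elsewhere. Then $v_k$ is continuous and psh, and
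$$v_k\le0\ \text{ on }Z\cup B_k,\qquad v_k\ge-3\cdot2^{-k}\ \text{ on }L_k,\qquad v_k\le-1\ \text{ on }B_k\cap\bigcup_{j\le k}M_j.$$
Hence $\varphi=\mu+\sum_kv_k$ is psh, bounded above on $Z$, equal to $-\infty$ on $M$, and continuous and strongly psh on $X$.

Apply Richberg's theorem with $\eta=\operatorname{dist}(\cdot,Z\cup M)$, and set $\psi=\varphi$ off $X$. Then $\varphi\le\psi\le\varphi+\eta$ everywhere, with equality off $X$. So $\psi$ is upper semicontinuous and satisfies the sub-mean inequality at the points outside $X$ too.

(ii) On each $M_j$ some coordinate function is nonconstant. Its image is open, and it is dense by parabolicity. By Baire's theorem these images have a common point $a$. Add the hypersurface $\{\prod_i(x_i-a)=0\}$ to the family. The enlarged union is connected, and its closure contains $Z$.

Apply (i) to the enlarged family, and take a regular value $C>\sup_Z\psi$ of $\psi|_X$. As in Step 2, one component of $\{\psi<C\}$ is a strictly pseudoconvex domain containing $Z\cup M$. On any such domain, a bounded psh function is constant on each $M_j$. It is therefore not strongly psh near any point of $\overline M=Z\cup M$. ∎
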